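# Sharp exponential decoupling of analytic slow–fast systems to all orders in the fast variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen, Brøns and Starke showed that in an analytic slow–fast system the slow equation can be made independent of the fast variables to linear order, up to an error $O(e^{-c/\epsilon})$ that vanishes at equilibria. We strengthen this in three ways at once. The decoupling holds to every order allowed by the spectrum, including infinite order. The constant $c$ can be any number below an explicit distance, and this threshold is sharp. The error vanishes at equilibria to order proportional to $1/\epsilon$, which is also optimal. Normal hyperbolicity and regularity in $\epsilon$ are not assumed.

## 1. Introduction

Consider an analytic system
$$\dot x=\epsilon X(x,y),\qquad \dot y=Y(x,y),\qquad Y(x,0)=O(\epsilon).\tag{1}$$
Let $\Lambda_0(x)$ and $A(x)$ be the leading parts of $X(x,0)$ and $\partial_yY(x,0)$. The *defect* of a graph $y=\eta(x)$ is $Y(x,\eta)-\epsilon\,\partial_x\eta\,X(x,\eta)$. The *straightening-out (SO) iteration* of Fraser–Roussel [RF] and MacKay [Ma] is
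$$\eta_0=0,\qquad Y(x,\eta_{\nu+1})=\epsilon\,\partial_x\eta_\nu\,X(x,\eta_{\nu+1}).$$

### Known results

The main theorem of Kristiansen, Brøns and Starke [KBS, Theorem 4.1] assumes that $A$ is invertible. It gives an $O(\epsilon)$ change of variables after which
$$\dot x=\epsilon\big(\Lambda(x)+\mu(x)y+O(y^2)\big),\qquad \dot y=\rho(x)+O(y),$$
where $\mu$ and $\rho$ are $O(e^{-c/\epsilon})$ and vanish where $\Lambda=0$. For a loss $\chi$ of analyticity width, their estimate of $\mu$ has
$$c=\frac{\log 2}{8}\,\frac{\chi}{\|A^{-1}\|\,\|\Lambda_0\|}.\tag{2}$$
Their second theorem also removes the quadratic term when $A$ and $-A$ have no common eigenvalue.

The closest other results that I know are the following.

* **Slow manifolds.** Exponential accuracy is due to Neishtadt [Ne], and for the SO iteration to Kristiansen and Wulff [KW]. Neither identifies the optimal exponent. De Maesschalck [DM] bounds the Gevrey type for planar systems. De Maesschalck and Kenens [DK] and Nikolaev [Ni] obtain exact Gevrey or Borel summable manifolds, locally or under conditions on the slow flow. These results concern the manifold rather than its fibers.
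* **Fibers.** Fenichel's theory [Fe] gives exact, finitely smooth fibers in the normally hyperbolic case. Lizarraga, Rink and Wechselberger [LRW] compute the linear fiber bundle to every formal order. Chartier, Lemou and Trémant [CLT] obtain a nonlinear slow–fast decomposition with error $O((CN\epsilon)^N)$ after $N$ steps. They assume that the leading fast field is linear, constant and diagonal, with negative integer entries.
* **Equilibria.** MacKay [Ma] conjectured a defect $O((\epsilon|\Lambda|)^k)$ for every $k$, leading to $O(e^{-c/(\epsilon|\Lambda|)})$. Kristiansen and Wulff gave a counterexample for the SO iteration when $k>1$.

### What is new

We prove that the error can be made at most a constant times
$$e^{-c/\epsilon}\,\big(|\Lambda(x)|/2M\big)^{\beta/\epsilon},$$
where $M$ bounds the vector field and $\beta>0$.

1. The bound holds to any order $q\le\infty$ in $y$ for which the spectral divisors stay away from zero. This covers the full nonlinear fibers of attracting slow manifolds with variable $A(x)$. It also gives a Fenichel normal form in the saddle and elliptic cases.
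2. The constant $c$ can be any number below the distance $d(K)$ defined in Section 2. No larger multiple of $d(K)$ works in general. This is new already for $q=1$.
3. The order of vanishing at equilibria rises from $1$ to $\beta/\epsilon$. In general it cannot exceed a constant times $1/\epsilon$.

Sharpness is meant over the class of systems considered. Particular systems can do better, as in [DK, Ni].

I use several known ideas. The principle that the complex-time slow flow determines the exponent appears in Treschev's work on averaging over a fast phase [Tr]. The invariance equations for the fibers are in the style of the parametrization method [CFL]. The gain $1/k$ in degree $k$ is Poincaré's. The lower bounds adapt Neishtadt's resonance example, reproduced in [KBS].

## 2. Results

We write $|\cdot|$ for the Euclidean norm, $D^r$ for the open complex $r$-neighborhood of a set $D$, and $\partial=\partial_x$. The Taylor polynomial of degree $q$ in the fast variable is $[F]_q$, and $[F]_\infty=F$.

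Let $x\in\mathbb C^m$ and $y\in\mathbb C^n$. Split the fast coordinates into blocks, $\mathbb C^n=E_1\oplus\dots\oplus E_J$, where $J=1$ is allowed. Let $\Pi_j$ be the projections, $\Pi_j^\perp=I-\Pi_j$ and $y_j=\Pi_jy$. Fix $q\in\{1,2,\dots,\infty\}$, an open set $\Omega\subset\mathbb C^m$, and constants $M\ge1$, $0<\sigma\le1$, $a>0$.

**(H1)** The maps $X,Y$ are holomorphic on $\Omega^\sigma\times\{|y|<\sigma\}$. The maps $\Lambda_0$ and $A=\operatorname{diag}(A_1,\dots,A_J)$ are holomorphic on $\Omega^\sigma$. All four are bounded by $M$, and
$$|Y(x,0)|,\quad |X(x,0)-\Lambda_0(x)|,\quad \|\partial_yY(x,0)-A(x)\|\ \le M\epsilon .$$

The *divisors* at $x$ are the numbers
$$\lambda_1+\dots+\lambda_k\qquad\text{and}\qquad\lambda_1+\dots+\lambda_k-\lambda'.$$
Here $k$ is an integer with $1\le k\le q$, the $\lambda_i$ are eigenvalues of one block $A_j(x)$, possibly repeated, and $\lambda'$ is an eigenvalue of a different block. Let $\omega(x)$ be the infimum of the moduli of the divisors.

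**(H2)** $\omega\ge a$ on $\Omega^\sigma$.

A *leaf path* is a continuous curve in $\Omega^\sigma$ with $\dot\gamma=\alpha(t)\Lambda_0(\gamma)$, where $\alpha$ is complex and piecewise constant. It follows the reduced flow along a path in complex time. For $K\subset\Omega$ define
$$d(K)=\inf\Big\{\int\omega(\gamma)\,|\alpha|\,dt:\ \gamma\text{ is a leaf path from }K\text{ to }\Omega^\sigma\setminus\Omega\Big\},$$
with $\inf\emptyset=\infty$.

**Theorem 1.** *Let $0<c<c'$. There are $\epsilon_0,r,\beta,C>0$, depending only on $m,n,q,M,\sigma,a,c,c'$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$, that (H1) and (H2) hold, and that $d(K)\ge c'$. Then there is an injective holomorphic map*
$$\Phi(x,y)=\Big(x+\epsilon\sum_j\phi_j(x,y_j),\ \ y+\eta(x)+\sum_j\psi_j(x,y_j)\Big)$$
*on $K^r\times\{|y|<r\}$, with*
$$\phi_j(x,0)=0,\quad \psi_j(x,0)=0,\quad \Pi_j\psi_j=0,\quad|\eta|\le C\epsilon,\quad|\phi_j|\le C,\quad\|D\Phi-I\|\le\tfrac12 .$$
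*The pull-back $\dot x=\epsilon\tilde X$, $\dot y=\tilde Y$ of (1) has $|\tilde X|,|\tilde Y|\le C$. With*
$$\Lambda(x)=X(x,\eta(x)),\qquad \mathcal E(x)=e^{-c/\epsilon}\big(|\Lambda(x)|/2M\big)^{\beta/\epsilon},$$
*it satisfies*
$$|\tilde Y(x,0)|\le C\mathcal E(x)\tag{3}$$
*and, for every $j$ and every $v\in E_j$ with $|v|<r$,*
$$\big|[\tilde X(x,v)]_q-\Lambda(x)\big|+\big|\Pi_j^\perp[\tilde Y(x,v)]_q\big|\le C\mathcal E(x).\tag{4}$$
*Moreover:*

* *If $q<\infty$, then $\phi_j,\psi_j$ are polynomials of degree at most $q$ in $y_j$.*
* *Let $\iota$ be an antilinear isometric involution permuting the $E_j$. If the data are symmetric under $(x,y)\mapsto(\bar x,\iota y)$, so is $\Phi$. In particular, real data give a real $\Phi$.*
* *The SO iterate $\eta_N$ with $N=\lceil c/\epsilon\rceil$ has defect at most $C\epsilon^2e^{-c/\epsilon}$ on $K^r$.*

The constants are uniform, so all the data may depend on $\epsilon$ in an arbitrary way.

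### Consequences

**The theorems of [KBS].** Take $J=1$ and $q=1$. Then (H2) only says that $A^{-1}$ is bounded. We have $\psi_1=0$, and $\Phi$ is affine in $y$. Thus $\Phi$ is $O(\epsilon)$-close to the identity on every bounded $y$-domain. Estimates (3) and (4) give $\rho,\mu=O(\mathcal E)$.

If $K^\chi\subset\Omega$, then
$$d(K)\ge\frac{\chi\,\inf\omega}{\|\Lambda_0\|}\ge\frac{\chi}{\|A^{-1}\|\,\|\Lambda_0\|}.$$
Even this crude bound exceeds (2) by the factor $8/\log2>11$. The case $q=2$ strengthens the curvature theorem of [KBS] in the same way.

**Full nonlinear fibers.** Suppose that $\operatorname{Re}\operatorname{spec}A\le-a$, or more generally that the convex hull of $\operatorname{spec}A(x)$ has distance at least $a$ from $0$. Then (H2) holds with $J=1$ and $q=\infty$. On a neighborhood of fixed size,
$$\dot x=\epsilon\big(\Lambda(x)+O(\mathcal E(x))\big).$$

In particular, the sets $x=\text{const}$ approximate the true stable fibers. Indeed, suppose that two orbits stay in $K^{r/2}\times\{|y|<r/2\}$ for $t\ge0$, at distance at most $Ce^{-\alpha t}$ from each other, with $\alpha>0$ fixed. By Cauchy's estimate, the difference $D$ of their $x$-components satisfies
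$$|\dot D|\le C\epsilon|D|+C\epsilon e^{-c/\epsilon}e^{-\alpha t}.$$
Integrating backward from $t=\infty$ gives $|D(0)|\le C\epsilon e^{-c/\epsilon}$ for small $\epsilon$.

**Fenichel normal form without hyperbolicity.** Take $J=2$ and write $y=(v,w)$. Suppose that for some $\zeta$ with $|\zeta|=1$,
$$\operatorname{Re}(\zeta\operatorname{spec}A_1)\le-a,\qquad \operatorname{Re}(\zeta\operatorname{spec}A_2)\ge a.$$
The choice $\zeta=1$ gives the saddle case, and $\zeta=i$ covers the elliptic case with any number of frequencies. Then (H2) holds with $q=\infty$. By (4) and Taylor's formula,
$$\dot x=\epsilon\big(\Lambda(x)+O(|v||w|)+O(\mathcal E)\big),\qquad \dot v=O(|v|)+O(\mathcal E),\qquad\dot w=O(|w|)+O(\mathcal E).$$

Locally in $x$, and in complex coordinates, this needs only the invertibility of $A$. Choose a line through $0$ that misses the spectrum, and block-diagonalize using the spectral projections. The resulting $O(\epsilon)$ terms are allowed by (H1).

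**The Michaelis–Menten–Henri model.** For this example from [KBS], with parameters $\kappa>\lambda>0$, we have $\Lambda_0=-\lambda x/(x+\kappa)$ and $A=-(x+\kappa)$. The length of a nonconstant leaf path is the total variation of
$$\lambda^{-1}\big(x^2/2+2\kappa x+\kappa^2\log x\big).$$
Between $x>0$ and the singular point $-\kappa$, the imaginary part changes by an odd multiple of $\pi\kappa^2/\lambda$. Infinity is at infinite distance. So on each compact interval in $x\ge0$, the full nonlinear decoupling holds for every $c<\pi\kappa^2/\lambda$.

## 3. Two lemmas

Throughout, $C$ denotes constants depending only on the constants of the statement being proved. Put $\Omega'=\Omega^{\sigma/2}$. By boundedness and Cauchy's estimate, $\Lambda_0$ and $A$ are $C$-Lipschitz on $\Omega^{3\sigma/4}$.

**Lemma 2.** *We have $a\le\omega\le M$, and $\omega$ has a modulus of continuity on $\Omega'$ depending only on the constants. If $q=\infty$, there are a constant $a_1>0$ and $C$-Lipschitz functions $\zeta_j$ on $\Omega'$ such that $|\zeta_j|\le1$ and*
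$$\operatorname{Re}\big(\zeta_j(x)\lambda\big)\le-a_1\qquad\text{for }\lambda\in\operatorname{spec}A_j(x).$$

*Proof.* Eigenvalues are divisors, so $\omega\le M$. The spectrum is uniformly continuous on bounded sets of matrices. This settles the case $q<\infty$.

Let $q=\infty$. Consider the tuples $(\lambda_i)$ of a given length with $|\lambda_i|\le M$ and $|\sum k_i\lambda_i|\ge a$ for all nonzero vectors $k$ of nonnegative integers. They form a compact set.

No such tuple has $0$ in its convex hull. Otherwise $\sum t_i\lambda_i=0$ for a probability vector $t$. By Dirichlet's theorem, some positive integer multiples of $t$ are arbitrarily close to integer vectors $k$, and then $\sum k_i\lambda_i$ is arbitrarily small.

By compactness, these convex hulls have distance at least some $2a_1>0$ from $0$. Hence only sums of at most $M/a_1$ eigenvalues affect $\omega$, which gives the modulus of continuity.

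Let $\lambda_*(x)$ be the point of the convex hull of $\operatorname{spec}A_j(x)$ nearest to $0$. The continuous function $-\overline{\lambda_*}/|\lambda_*|$ satisfies the required inequality with $2a_1$. The inequality is convex in $\zeta_j$ and the spectrum is uniformly continuous. So mollifying at a small fixed scale gives $\zeta_j$. ∎

For $h,\theta>0$ define the thin tube
$$T(z)=\Big\{z+\tau\Lambda_0(z)+w:\ \tau\in\mathbb C,\ |\tau|\le\frac{(1+\theta)^2h}{\omega(z)},\ |w|<2\theta h\Big\}.$$

**Lemma 3.** *Let $d(K)\ge c'>c$. There are constants $\theta\in(0,\sigma/4]$ and $h_0\in(0,1]$ such that the following holds whenever $h\le h_0$ and $Ih\le c+h$. Every chain $z_0,\dots,z_I$ with $z_0\in K^\theta$ and $z_{i+1}\in T(z_i)$ lies in $\Omega^{\sigma/4}$.*

*Proof.* Suppose inductively that $z_0,\dots,z_i\in\Omega^{\sigma/4}$, with $i<I$. Write $z_{k+1}=z_k+\tau_k\Lambda_0(z_k)+w_k$.

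Start a leaf path $\gamma$ at a point of $K$ within $\theta$ of $z_0$, with $\alpha=\tau_k$ on $[k,k+1)$. Stop it at time $i+1$, or when it first leaves $\Omega$. The errors $e_k=|\gamma(k)-z_k|$ satisfy
$$e_0<\theta,\qquad e_{k+1}\le(1+Ch)e_k+Ch^2+2\theta h .$$
Hence $|\gamma(t)-z_k|\le C(\theta+h)$ for $t\in[k,k+1]$, up to the stopping time. Here $C$ is independent of $\theta$ and $h$.

The length of $\gamma$ is at most
$$(1+\theta)^2(c+h)\,\sup_{k,\ t\in[k,k+1]}\frac{\omega(\gamma(t))}{\omega(z_k)} .$$
By Lemma 2, this is less than $c'$ when $\theta$ and $h_0$ are small. So $\gamma$ does not leave $\Omega$. Therefore $z_{i+1}$ is within $C(\theta+h)<\sigma/4$ of $\Omega$. ∎

## 4. Sharp analysis of the SO iteration

We treat an abstract invariance equation, with constants independent of the dimension of the unknown. Section 5 applies it to the slow manifold and the Taylor coefficients of its fibers simultaneously. In this way the distance $d(K)$ is used only once.

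Put $S=(4M/a+2)(c+1)+1$. Let $Z$ be a finite-dimensional complex vector space with norms $\|\cdot\|_{z,s}$, for $z\in\Omega'$ and $0\le s\le S$, such that:

**(N)** $\|u\|_{z,s'}\le\|u\|_{x,s}$ whenever $|x-z|\le s'-s$.

Cauchy's estimate then takes the following form. If $u$ is holomorphic and $\|u(x)\|_{x,s}\le1$ for $|x-z|<t$, then $\|\partial u(z)\|_{z,s+t}\le1/t$.

Let $B(x)\in\operatorname{End}Z$, $f(x,u)\in\mathbb C^m$ and $g(x,u)\in Z$ be holomorphic. Let $\theta$ be as in Lemma 3. Assume that there are constants $M_1\ge1$, $M_2$ and $0<\sigma_1\le\sigma/8$ such that, in every norm $\|\cdot\|_{z,s}$:

**(B)** $\|B(x)\|\le M_1$ for $|x-z|<\sigma_1$, and $\|B(z)^\ell\|\le M_2\big((1+\theta)/\omega(z)\big)^\ell$ for all $\ell\ge1$.

**(F)** $f$ and $g$ are defined and bounded by $\delta$ for $|x-z|<\sigma_1$ and $\|u\|<1$.

For a function $u(x)$ put
$$\Lambda_u=\Lambda_0+f(x,u),\qquad\mathcal R(u)=u-g(x,u)-\epsilon B\,\partial u\,\Lambda_u .$$
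Let $\delta_1=\sup_{x\in\Omega'}\|g(x,0)\|_{x,0}\le\delta$ and $N=\lceil c/\epsilon\rceil$.

**Proposition 4.** *There are $\delta_0,\epsilon_0,\beta,C>0$, depending only on $M_1,M_2,\sigma_1$ and the constants of Theorem 1, such that the following holds for $\delta\le\delta_0$ and $\epsilon\le\epsilon_0$.*

*(i) The iteration*
$$u_0=0,\qquad u_{\nu+1}=g(x,u_{\nu+1})+\epsilon B\,\partial u_\nu\,\Lambda_{u_{\nu+1}}\tag{5}$$
*defines holomorphic functions $u_1,\dots,u_N$ on $K^\theta$, with*
$$\|u_{\nu+1}(x)-u_\nu(x)\|_{x,S-1}\le C\delta_1e^{-\nu}\qquad(0\le\nu<N).$$

*(ii) There is a holomorphic $u$ on $K^{\theta/4}$ with $\|u-u_N\|_{x,S}\le C\delta e^{-c/\epsilon}$ and*
$$\|\mathcal R(u)(x)\|_{x,S}\le Ce^{-c/\epsilon}\big(|\Lambda_u(x)|/2M\big)^{\beta/\epsilon}.$$

*Proof.* The idea for (i) is to estimate $\ell$ steps at a time, with $\ell$ large but fixed. On a tube of size $\ell\epsilon$ the coefficients can be frozen. A single Cauchy estimate for the $\ell$-th derivative then replaces $\ell$ estimates for first derivatives.

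By Stirling's formula, fix $\ell$ with
$$M_2(1+\theta)^{-\ell}\,\ell!\,\ell^{-\ell}\le\tfrac12e^{-\ell}.\tag{6}$$
Put $h=\ell\epsilon$.

**Step 1: one iteration.** Fix $z\in\Omega^{\sigma/4}$ and $s$. In Steps 1 and 2 we use the single norm $\|\cdot\|_{z,s}$. For small $\epsilon$, the tube $T(z)$ lies in $|x-z|<\sigma_1/2$.

Let $\xi:\mathbb C^m\to Z$ be linear with $\|\xi\|<\xi_0:=1/(8MM_1)$. For small $\delta$ the map
$$u\mapsto g(x,u)+B(x)\,\xi\,\big(\Lambda_0(x)+f(x,u)\big)$$
sends the ball $\|u\|\le\frac12$ into itself, with Lipschitz constant $C\delta\le\frac12$. Its fixed point $G(x,\xi)$ is the limit of the Picard iterates from $0$. Thus $G$ is holomorphic and does not depend on which norm was used.

Iteration (5) means $u_{\nu+1}=\mathcal Gu_\nu$, where $\mathcal Gu=G(x,\epsilon\,\partial u)$. Note that $\|u_1(x)\|_{x,0}\le2\delta_1$.

For $x\in T(z)$,
$$\|G(x,\xi)-B(z)\,\xi\,\Lambda_0(z)\|\le C(\delta+h).$$
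By Cauchy's estimate, this difference is also $C(\delta+h)$-Lipschitz in $\xi$ on $\|\xi\|\le\xi_0/2$.

**Step 2: $\ell$ iterations.** For $0\le k\le\ell$, define $T_k$ like $T(z)$ but with $|w|<(2\ell-k)\theta\epsilon$. Then $T_0=T(z)$, and in supremum norms
$$\|\epsilon\,\partial u\|_{T_{k+1}}\le\theta^{-1}\|u\|_{T_k}.$$

Write $\mathcal G=P+\mathcal H$, where $Pu=\epsilon B(z)\,\partial u\,\Lambda_0(z)$ has constant coefficients. Regard both terms as maps from functions on $T_k$ to functions on $T_{k+1}$. Then $\|P\|\le MM_1/\theta$. On the ball of radius $\theta\xi_0/2$, the size and the Lipschitz constant of $\mathcal H$ are at most $\delta':=C(\delta+h)/\theta$.

Put $C_1=1+MM_1/\theta$ and $b=C_1^{-\ell}\theta\xi_0/2$. Choose $\delta_0$ and $\epsilon_0$ so small that
$$2\delta\le b,\qquad \ell C_1^\ell\delta'\le\tfrac12\min(b,e^{-\ell}).$$

Let $u,u'$ be holomorphic and bounded by $b$ on $T_0$. By induction, $\|\mathcal G^ku\|_{T_k}\le C_1^kb$ for $k\le\ell$, and likewise for $u'$. So all these iterates are defined. The differences $\Delta_k=\mathcal G^ku-\mathcal G^ku'$ satisfy
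$$\|\Delta_k\|_{T_k}\le C_1^k\|\Delta_0\|_{T_0}.\tag{7}$$
Telescoping gives
$$\|\Delta_\ell-P^\ell\Delta_0\|_{T_\ell}\le\ell C_1^\ell\delta'\,\|\Delta_0\|_{T_0},\qquad\|\mathcal G^\ell0\|_{T_\ell}\le\ell C_1^\ell\delta' .$$

Since $P$ has constant coefficients,
$$P^\ell\Delta_0(z)=\epsilon^\ell B(z)^\ell\,\frac{d^\ell}{d\tau^\ell}\Delta_0\big(z+\tau\Lambda_0(z)\big)\Big|_{\tau=0}.$$
Apply Cauchy's estimate on the disc $|\tau|\le(1+\theta)^2\ell\epsilon/\omega(z)$. By (B) and (6), we get $\|P^\ell\Delta_0(z)\|\le\frac12e^{-\ell}\|\Delta_0\|_{T_0}$. Hence
$$\|\Delta_\ell(z)\|\le e^{-\ell}\|\Delta_0\|_{T(z)},\qquad\|\mathcal G^\ell u(z)\|\le b .\tag{8}$$
The second bound follows from the first by taking $u'=0$.

**Step 3: proof of (i).** Let $I=\lceil N/\ell\rceil$, so that $Ih\le c+h$. Define
$$K_I=K^\theta,\qquad K_i=\bigcup_{z\in K_{i+1}}T(z),\qquad s_i=i(4M/a+2)h\le S-1 .$$
The $K_i$ are open and decrease with $i$. By Lemma 3 they lie in $\Omega^{\sigma/4}$. By (N), $\|\cdot\|_{z,s_{i+1}}\le\|\cdot\|_{x,s_i}$ for $x\in T(z)$.

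Applying (8) at each $z\in K_{i+1}$ therefore shows by induction that, for $x\in K_i$,
$$\|u_{i\ell}\|_{x,s_i},\ \|u_{i\ell+1}\|_{x,s_i}\le b,\qquad\|u_{i\ell+1}-u_{i\ell}\|_{x,s_i}\le2\delta_1e^{-i\ell}.$$
The local definitions agree on overlaps because $G$ is independent of the norm. Estimate (7) handles the intermediate indices. This proves (i).

**Step 4: proof of (ii).** We raise the order of vanishing one unit at a time. Measure multilinear maps $(\mathbb C^m)^k\to Z$ by their supremum over arguments of length at most $2M$. Note that $|\Lambda_u|\le2M$.

Put $\Gamma=16MM_1$, take $\beta\le\theta/(4\Gamma)$, and let $k_*=\lceil\beta/\epsilon\rceil$. For $1\le k\le k_*$ set
$$D_k=K^{\theta/2-(k-1)\Gamma\epsilon},\qquad t_k=S-\tfrac12+(k-1)\Gamma\epsilon .$$
We construct holomorphic functions $u^{(k)}$ and $k$-linear maps $Q_k$, holomorphic in $x\in D_k$, such that in the norms $\|\cdot\|_{x,t_k}$
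$$\mathcal R(u^{(k)})=Q_k(\Lambda_{u^{(k)}},\dots,\Lambda_{u^{(k)}}),\quad\|Q_k\|\le2^{1-k}e_*,\quad\|u^{(k)}\|,\ \|\partial u^{(k)}\|\le\tfrac14 .\tag{9}$$

For $k=1$ take $u^{(1)}=u_N$ and $Q_1=-\epsilon B\,\partial(u_N-u_{N-1})$. By (5), (i) and Cauchy's estimate, (9) holds with $e_*=C\delta e^{-c/\epsilon}$. Moreover $\|u_N\|,\|\partial u_N\|\le C\delta\le\frac18$.

Assume (9) for some $k<k_*$. Write $u=u^{(k)}$ and $\Lambda=\Lambda_u$, so that $\|\partial\Lambda\|\le C$. Put
$$\tilde g(x,\cdot)=g(x,\cdot)+\epsilon B\,\partial u(x)\,f(x,\cdot).$$
For a $k$-linear map $U$ with $\|U\|<\frac14$, let $w=U(\Lambda,\dots,\Lambda)$ and
$$H_U=\int_0^1\partial_u\tilde g(x,u+tw)\,dt,\qquad F_U=\int_0^1\partial_uf(x,u+tw)\,dt,$$
$$\Theta_U=I+F_U\,U(\Lambda,\dots,\Lambda,\cdot).$$
Then $H_U,F_U=O(\delta)$ and $\Lambda_{u+w}=\Theta_U\Lambda$. At each $x\in D_k$ we solve
$$U=-Q_k+H_UU+\epsilon B\sum_{i=1}^kU\big(\cdot,\dots,\partial\Lambda\,\Theta_U\,\cdot,\dots,\cdot\big),\tag{10}$$
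where the matrix $\partial\Lambda\,\Theta_U$ acts in the $i$-th slot.

The sum of the last two terms is holomorphic in $U$, vanishes at $U=0$, and is bounded by $C(\delta+k\epsilon)\le C(\delta+\beta)$. For small $\delta_0$ and $\beta$, it is therefore $\frac12$-Lipschitz on $\|U\|\le\frac18$. Picard iteration from $0$ gives a solution with $\|U\|\le2\|Q_k\|$. By (N) the convergence is locally uniform in $x$, so $U$ is holomorphic.

Put $u^{(k+1)}=u+w$ and $\Lambda^+=\Theta_U\Lambda$. By the definition of $\mathcal R$,
$$\mathcal R(u+w)=\mathcal R(u)+w-H_Uw-\epsilon B\,\partial w\,\Lambda^+ .$$
Expand $\partial w$ by the product rule, and evaluate (10) on $(\Lambda,\dots,\Lambda)$. All terms cancel except one:
$$\mathcal R(u+w)=-\epsilon B\,(\partial U\,\Lambda^+)(\Lambda,\dots,\Lambda).$$
So the identity in (9) holds for $k+1$ with
$$Q_{k+1}(v_0,\dots,v_k)=-\epsilon B\,(\partial U\,v_0)(\Theta_U^{-1}v_1,\dots,\Theta_U^{-1}v_k).$$

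For small $\epsilon$ we have $\|\Theta_U^{-1}\|^k\le(1+Ce_*)^{\beta/\epsilon}\le2$. Cauchy's estimate with margin $\Gamma\epsilon$ gives, on $D_{k+1}$,
$$\|Q_{k+1}\|\le\frac{8MM_1}{\Gamma}\,2^{1-k}e_*=2^{-k}e_* .$$
Summed over all steps, the changes in $u$ are at most $4e_*$, and those in $\partial u$ are at most $4e_*/(\Gamma\epsilon)$. Both are below $\frac18$ for small $\epsilon$. This closes the induction, and $u^{(k_*)}$ satisfies (ii). ∎

## 5. Proof of Theorem 1

Let $p=q$ if $q<\infty$. If $q=\infty$, let $p$ be any positive integer; all constants below are then independent of $p$.

**Step 1: scaling.** Let $\kappa>0$ be a small constant, and assume $\epsilon\le\kappa^2$. Replace $X,Y$ by $X(x,\kappa y)$ and $\kappa^{-1}Y(x,\kappa y)$. Until we undo this scaling, constants are independent of $\kappa$. By (H1),
$$X(x+\epsilon\xi,y)-\Lambda_0(x)=O(\kappa),\qquad Y(x+\epsilon\xi,y)-A(x)y=O(\kappa)\tag{11}$$
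for $x\in\Omega^{5\sigma/8}$ and $(\xi,y)$ in the polydisc of radius $4$ in $\mathbb C^{m+n}$.

**Step 2: one equation for the manifold and its fibers.** Let $Z$ be the space of tuples $u=(\eta,(\phi_j),(\psi_j))$. Here $\eta\in\mathbb C^n$, while $\phi_j:E_j\to\mathbb C^m$ and $\psi_j:E_j\to E_j^\perp$ are polynomials of degree at most $p$ vanishing at $0$. For $v\in E_j$ put
$$W_j(v)=\big(x+\epsilon\phi_j(v),\ \eta+v+\psi_j(v)\big),$$
$$X_j=[X(W_j)-X(x,\eta)]_p,\qquad Y_j=[Y(W_j)-Y(x,\eta)]_p,\qquad V_j=\Pi_jY_j .$$
Define an element of $Z$ by
$$\mathcal Y(x,u)=\Big(Y(x,\eta),\ \big([X_j-\partial_v\phi_j\,V_j]_p\big)_j,\ \big([\Pi_j^\perp Y_j-\partial_v\psi_j\,V_j]_p\big)_j\Big).$$
It is holomorphic in $(x,\eta)$ and polynomial in the $\phi_j,\psi_j$. We shall approximately solve
$$\mathcal Y(x,u)=\epsilon\,\partial u\,X(x,\eta).\tag{12}$$

Let $\mathcal L_jP=\partial_vP\,A_j(x)v$. The leading part of $\mathcal Y$ is
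$$\mathcal A(x)u=\big(A\eta,\ (-\mathcal L_j\phi_j)_j,\ (A\psi_j-\mathcal L_j\psi_j)_j\big).$$
This operator preserves each component and each homogeneous degree. Triangularizing the $A_j$ shows that its eigenvalues are divisors, up to sign. Put $B=\mathcal A^{-1}$.

**Step 3: the norms.** If $q<\infty$, put $|v|_z=|v|$ and $L=0$. If $q=\infty$, use Lemma 2 to define, for $v\in E_j$,
$$|v|_z^2=2M\int_0^\infty\big|e^{t\zeta_j(z)A_j(z)}v\big|^2dt .$$
The exponential has norm at most $Ce^{-a_1t/2}$. So $|v|\le|v|_z\le C|v|$, and Duhamel's formula gives a constant $L$ with
$$|v|_x\le e^{L|x-z|}|v|_z.\tag{13}$$
Along $\dot v=\zeta_j(z)A_j(z)v$, the derivative of $|v|_z^2$ is $-2M|v|^2$. This strict decrease survives a small change of the matrix. Hence there are $\sigma_1,a_2>0$ with
$$\big|e^{t\zeta_j(z)A_j(x)}v\big|_z\le e^{-a_2t}|v|_z\qquad(t\ge0,\ |x-z|<\sigma_1).\tag{14}$$
In both cases we take $\sigma_1\le\sigma/8$.

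For a power series $P=\sum_kP_k$ on $E_j$, with $P_k$ homogeneous of degree $k$, put $|P_k|_z=\sup_{|v|_z\le1}|P_k(v)|$ and
$$|P|_{z,s}=\sum_ke^{-Lks}|P_k|_z,\qquad\|P\|_{z,s}=\sum_k\max(k,1)\,e^{-Lks}|P_k|_z .$$
Define both norms on $Z$ by summing over components, with $\eta$ of degree $0$. Property (N) follows from (13).

The norm $|\cdot|_{z,s}$ is submultiplicative and does not increase under truncation. Cauchy's estimate with radius $1/k$ gives $|\partial_vP_k(v)w|\le ek\,|P_k|_z|w|_z$ for $|v|_z\le1$. Since $s\le S$, it follows that
$$|\partial_vP\,V|_{z,s}\le C\,\|P\|_{z,s}\,|V|_{z,s}.\tag{15}$$
In particular, $|\mathcal Au|_{z,s}\le C\|u\|_{z,s}$.

**Step 4: condition (B).** Suppose first that $q=\infty$. On homogeneous polynomials of degree $k\ge1$,
$$\mathcal L_j^{-1}P=-\zeta_j(z)\int_0^\infty P\big(e^{t\zeta_j(z)A_j(x)}v\big)\,dt .$$
By (14), this operator has norm at most $1/(a_2k)$. For $k\ge2M/a_2$, a Neumann series shows that the degree-$k$ blocks of $B(x)$ have norm at most
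$$\frac2{a_2k}\le\frac1M\le\frac1{\omega(z)} .$$

Now consider the remaining blocks of $\mathcal A$, or all blocks if $q<\infty$. They have bounded dimension and norm, and eigenvalues of modulus at least $a$. By Cramer's rule their inverses are bounded. At $x=z$, these inverses have spectral radius at most $1/\omega(z)$. Their resolvents are therefore bounded on the circle of radius $(1+\theta)/\omega(z)$. The resolvent integral gives the power bound in (B).

Our norms are weighted $\ell^1$ sums over the blocks. So (B) holds on $Z$. The gain $1/k$ also gives
$$\|B(x)u\|_{z,s}\le C\,|u|_{z,s}\qquad(|x-z|<\sigma_1).\tag{16}$$

**Step 5: condition (F).** Let $\|u\|_{z,s}<1$ and $|x-z|<\sigma_1$. Each scalar component of $\xi=\phi_j(v)$ and $y=\eta+v+\psi_j(v)$ has $|\cdot|_{z,s}$-norm at most $2$. The functions in (11) have Taylor coefficients $O(\kappa4^{-|\alpha|})$. Substituting gives, in the norm $|\cdot|_{z,s}$,
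$$X_j=O(\kappa),\qquad V_j=A_jv+O(\kappa),\qquad\Pi_j^\perp Y_j=A\psi_j+O(\kappa).$$
By (15), $|\mathcal Y-\mathcal Au|_{z,s}\le C\kappa$. Put
$$g=-B(\mathcal Y-\mathcal Au),\qquad f=X(x,\eta)-\Lambda_0(x).$$
By (11) and (16), condition (F) holds with $\delta=C\kappa$. Also $\Lambda_u=X(x,\eta)$ and
$$\mathcal R(u)=B\big(\mathcal Y(x,u)-\epsilon\,\partial u\,\Lambda_u\big).$$

**Step 6: applying Proposition 4.** Take $\kappa$ small enough that $\delta\le\delta_0$. We obtain $u$ on $K^{\theta/4}$ with $\|u\|_{x,S}\le C\kappa$. The error in (12),
$$e=(e_\eta,(e_{\phi_j}),(e_{\psi_j}))=\mathcal A\,\mathcal R(u),$$
satisfies $|e|_{x,S}\le C\mathcal E(x)$.

These norms dominate the supremum norm on a ball $|v|<r_0\le1$, with $r_0$ independent of $\kappa$. On $K^{\theta/8}\times\{|v|<r_0/2\}$, the functions $\eta,\phi_j,\psi_j$ and their first derivatives are therefore $O(\kappa)$.

The $\eta$-component of (5) does not involve the other components, and it is exactly the SO iteration. Apply Proposition 4(i) to it alone, where $\delta_1\le C\epsilon/\kappa$. This gives
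$$|\eta_N|\le C\epsilon/\kappa,\qquad|\eta_N-\eta_{N-1}|\le C(\epsilon/\kappa)e^{-c/\epsilon}.$$
By part (ii), also $|\eta|\le C\epsilon/\kappa$. The defect of $\eta_N$ is $-\epsilon\,\partial(\eta_N-\eta_{N-1})X(x,\eta_N)$. After undoing the scaling, these bounds give $|\eta|\le C\epsilon$ and the last assertion of the theorem.

**Step 7: the transformed system.** Define $\Phi$ from $u$ by the formula in the theorem. Put
$$\mathsf D=\operatorname{diag}(\epsilon^{-1}I,I)\;D\Phi\;\operatorname{diag}(\epsilon I,I).$$
Then $\mathsf D=I+O(\kappa)$ and $(\tilde X,\tilde Y)=\mathsf D^{-1}\,(X,Y)\circ\Phi$. In particular, $\tilde X$ and $\tilde Y$ are bounded.

For $v\in E_j$ we have $\Phi(x,v)=W_j(v)$. Since $V_j$ takes values in $E_j$,
$$\mathsf D(x,v)\binom{\Lambda}{V_j}=\binom{\Lambda+\epsilon\,\partial\phi_j\,\Lambda+\partial_v\phi_j\,V_j}{\epsilon\,\partial(\eta+\psi_j)\,\Lambda+V_j+\partial_v\psi_j\,V_j}.$$
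Subtract this from $(X,Y)(W_j)$ and use the definition of $\mathcal Y$. The result is
$$\binom{\tilde X}{\tilde Y}(x,v)=\binom{\Lambda}{V_j}+\mathsf D^{-1}\binom{e_{\phi_j}}{e_\eta+e_{\psi_j}}+O(|v|^{p+1}).$$
The middle term is bounded by $C\mathcal E(x)$ for $|v|<r_0/2$. So each of its Taylor polynomials is bounded by $2C\mathcal E(x)$ for $|v|<r_0/4$. Since $V_j(0)=0$ and $\Pi_j^\perp V_j=0$, this proves (3) and (4) with $p$ in place of $q$.

If $q=\infty$, let $p\to\infty$ with $\epsilon$ fixed. By Montel's theorem, $\eta,\phi_j,\psi_j$ converge locally uniformly along a subsequence. On $|v|<r_0/4$, the transformed fields differ from their Taylor polynomials of degree $p$ by $O(2^{-p})$. Hence the limit satisfies all the bounds above, including (3) and (4) without truncation.

Now fix $\kappa$ small and undo the scaling. Then $\|D\Phi-I\|\le C\kappa\le\frac12$. Take $r=\min(\theta/16,\kappa r_0/4)$. If two points of $K^r\times\{|y|<r\}$ have the same image, their $x$-components differ by $O(\epsilon)$. The segment between them then lies in the region where $\|D\Phi-I\|\le\frac12$, so they coincide. Thus $\Phi$ is injective.

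Finally, every Picard iteration above starts from $0$ and commutes with any symmetry of the stated kind. So $\Phi$ inherits that symmetry. ∎

## 6. Optimality

Let $F(z)=1/(1-z)$, let $0<R<R_1<1$, and let $\epsilon=1/N$ with $N$ a positive integer.

**Proposition 5.** *For $\lambda\ne0$ consider*
$$\dot x=\epsilon\lambda x,\qquad\dot y=\lambda y+\epsilon F(x),$$
*with $\Omega=\{|x|<R_1\}$ and $K=\{|x|\le R\}$. Then $d(K)=\log(R_1/R)$ for every $q$. For every $\eta$ holomorphic near $K$, the defect $\rho$ satisfies*
$$\max_{|x|=R}|\rho|\ge\epsilon R^{1/\epsilon},$$
*and $\rho$ vanishes at $0$ to order at most $1/\epsilon$.*

*Proof.* Here $\omega=|\lambda|$, so the length of a leaf path is $\int|d\gamma|/|\gamma|$. This gives $d(K)$. The defect is $\rho=\lambda(\eta-\epsilon x\eta')+\epsilon F$. Its coefficient of $x^N$ equals $\epsilon$, whatever $\eta$ is. Both claims follow, the first by Cauchy's estimate. ∎

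Estimate (3) implies that the graph of $\eta$ has defect $O(\mathcal E)$. Since $R_1$ may be arbitrarily close to $1$, Theorem 1 becomes false if $d(K)$ is replaced by any larger multiple of itself. The order of vanishing $\beta/\epsilon$ is optimal up to the value of $\beta$.

For $\lambda=-1$ the example is real and attracting. For $\lambda=i$ it is a normally elliptic system on $\mathbb C^2=\mathbb R^4$. In that case the lower bound holds at real points, for every $C^1$ graph. Indeed, on $x=Re^{i\varphi}$ the defect is $i\eta-\epsilon\,\partial_\varphi\eta+\epsilon F$, and its $N$-th Fourier coefficient is $\epsilon R^N$.

This also decides MacKay's conjectured bounds when the choice of manifold is free.

* The bound $O((\epsilon|\Lambda|)^k)$ holds for the manifold of Theorem 1, for every $k$, because $\mathcal E\le C_k(\epsilon|\Lambda|)^k$ once $\epsilon\le\beta/k$.
* The bound $O(e^{-c/(\epsilon|\Lambda|)})$ fails in the example for every choice of manifold and every $c>0$, because $\log(1/R)<c/(|\lambda|R)$ for small $R$.

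The last result shows that the sums of eigenvalues in the definition of $\omega$ are needed for the fibers, even when the slow manifold is known exactly.

**Proposition 6.** *Let $J=1$, let $q\le\infty$, and let $A$ be any constant matrix satisfying (H2). There is a system with fast equation $\dot y=Ay$ and $d(K)=\log(R_1/R)$ for which no maps $\Phi$ as in Theorem 1 with $\Phi(x,0)=(x,0)$ satisfy (4) with $c>\log(1/R)$ for all small $\epsilon$.*

*Proof.* Choose a divisor $\lambda_*=\lambda_1+\dots+\lambda_k$ with $|\lambda_*|=\omega$. It is an eigenvalue of $\mathcal LP=\partial_yP\,Ay$ on scalar homogeneous polynomials of degree $k$. Choose such a polynomial $P$ outside the range of $\mathcal L-\lambda_*$, and consider
$$\dot x_1=-\epsilon\lambda_*x_1,\qquad\dot x_2=\epsilon F(x_1)P(y),\qquad\dot y=Ay .$$
Take $\Omega=\{|x_1|<R_1\}$ and $K=\{|x_1|\le R\}$. As before, $d(K)=\log(R_1/R)$.

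Let $\pi$ be the $x_2$-component of $\Phi^{-1}$, and $\pi_k$ its part of degree $k$ in $y$. Since $\pi(x,0)=x_2$, the part of $\dot\pi$ of degree $k$ is
$$\epsilon F(x_1)P+(\mathcal L-\epsilon\lambda_*x_1\partial_{x_1})\pi_k .$$
Its coefficient of $x_1^N$ lies in $\epsilon P+\operatorname{range}(\mathcal L-\lambda_*)$. So the degree-$k$ part of $\dot\pi/\epsilon$ has maximum at least $c_0R^{1/\epsilon}$ on $|x_1|=R$. Here $c_0>0$ is the distance from $P$ to that range.

On the other hand, $\dot\pi/\epsilon=\tilde X_2\circ\Phi^{-1}$, the second component of $\Lambda$ is zero, and $\Phi^{-1}$ preserves $\{y=0\}$. So (4) and Cauchy's estimate would make this degree-$k$ part $O(e^{-c/\epsilon})$. Hence $c\le\log(1/R)$. ∎
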